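\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[DIV=12]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\vol}{\operatorname{vol}^{\mathrm{out}}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\Exp}{\operatorname{E}}
\DontPrintSemicolon

\title{Detecting Small Local Cuts via Ford--Fulkerson\\ with Random False Answers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a vertex $x$ of a directed graph lies in a set that has volume at
most $\nu$ and fewer than $k$ outgoing edges. Forster, Nanongkai, Saranurak,
Yang, and Yingchareonthawornchai [SODA~'20] showed that a cut with fewer than
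$k$ edges can then be found, with probability $3/4$, in $O(\nu k^2)$ time and
$O(\nu k)$ queries.

We give a simpler proof of this theorem, including its approximate version, by
a reduction to the textbook Ford--Fulkerson algorithm. We ask that algorithm
for $k$ edge-disjoint paths from $x$ to a sink that does not exist. Among the
first $10\nu k$ edges that it reads, we pretend that $k$, at positions chosen
at random in advance, lead to the sink. No search has to be truncated, no query
budget has to be enforced, and the probabilistic analysis is one counting
argument.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about finding a small edge cut near a given vertex of a directed
graph $G=(V,E)$ while reading little of the graph. The input is a seed vertex
$x$, positive integers $k$ and $\nu$, and access to the adjacency lists of $G$.
The target is a set $L\subseteq V$ with
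\begin{equation}\label{eq:local}
x\in L,\qquad |E(L,V-L)|<k,\qquad\text{and}\qquad \vol(L)\le\nu,
\end{equation}
where $\vol(L)$ is the number of edges with tail in $L$. An algorithm for the
\emph{local edge connectivity} problem (LocalEC) gives one of two answers:
\begin{itemize}[noitemsep]
\item a nonempty set $S\subsetneq V$ with $|E(S,V-S)|<k$, whose volume may
exceed $\nu$, or
\item the symbol $\bot$, which asserts that no set satisfies \eqref{eq:local}.
\end{itemize}

Chechik et al.~\cite{CHI17} solved the problem deterministically in
$O(k^{O(k)}\nu)$ time. Forster et al.~\cite{FNS20} obtained the following
randomized bound and applied it to vertex connectivity, property testing, and
maximal $k$-edge connected subgraphs. Their procedure continues to be used and
adapted~\cite{AHKR26,ALLS26,PPRV26}.

\begin{theorem}[Main Result; cf.\ {\cite[Theorem 1.1]{FNS20}}]\label{thm:main}
For $m$-edge graphs and $k<\nu<m/(10k)$, LocalEC has a randomized algorithm
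that always stops within $O(\nu k)$ queries and $O(\nu k^2)$ time. Every set
$S$ that it returns satisfies $x\in S\subsetneq V$ and $|E(S,V-S)|<k$. If some
set satisfies \eqref{eq:local}, it returns $\bot$ with probability at most
$1/4$.
\end{theorem}

The statement in \cite{FNS20} has $130$ in place of $10$. Our contribution is a
simpler proof of this theorem and of its general form with a slack parameter
(Theorem~\ref{thm:gap}). The asymptotic bounds are unchanged.

\paragraph{Earlier Proofs.}
The known randomized algorithms share a scheme that goes back to \cite{CHI17}.
In each of $k$ rounds they start a search from $x$, cut it short, select a
vertex $y$ that it has seen, and reverse the path from $x$ to $y$. The analysis
follows the cut of $L$ through the rounds, distinguishing $y\in L$ from
$y\notin L$. The algorithms differ in how they end a search and select $y$.
\begin{itemize}
\item The first versions \cite{FoY19,NSY19b} (see also
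\cite[Appendix A]{FNS20}) explore $\Theta(\nu k)$ edges per round and sample
one of them. Their query bound is $O(\nu k^2)$, which is too weak for
Theorem~\ref{thm:main}.
\item The algorithm of \cite[Section 3]{FNS20} tosses a coin at each newly
marked edge and aborts when too many edges are marked. It can fail in two ways.
One is bounded through a negative binomial variable, and the other through the
number of rounds with $y\in L$.
\item The algorithm Local2 of Franck and
Yingchareonthawornchai~\cite{FrY21} lets each search run until it has collected
$8\nu$ new edges, and then samples $y$ from this batch. This removes the abort.
It is stated without slack and is analyzed along the lines of \cite{FNS20}. It
is the simplest earlier route to Theorem~\ref{thm:main} that we know, and the
work closest to ours.
\end{itemize}

\paragraph{Our Proof.}
We run the ordinary Ford--Fulkerson algorithm and only falsify $k$ of the
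answers to its queries. Each false answer hands it an augmenting path, so it
stops by itself at the last one. This gives the query bound. A false answer
cannot shrink a cut, so any cut that is returned is valid. Finally, once the
other false answers are fixed, different positions for the remaining one land
on different edges, and at most $\nu$ edges start in $L$. This gives the error
bound.

Compared with Local2, there is no rule for ending a search early, no batch of
new edges, and no selection of $y$. The error analysis does not mention rounds
or reversed edges at all. Table~\ref{tab:compare} summarizes the differences.

\begin{table}[htbp]
\centering\small
\begin{tabular}{l c l l}
\textbf{Reference} & \textbf{Queries} & \textbf{A search is interrupted} &
\textbf{Random choices}\\
\cite{FoY19,NSY19b} & $O(\nu k^2)$ & after $\Theta(\nu k)$ edges &
one edge per round\\
\cite[Section 3]{FNS20} & $O(\nu k)$ & by a coin or by the budget &
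one coin per new edge\\
\cite[Local2]{FrY21} & $O(\nu k)$ & after $8\nu$ new edges &
one new edge per round\\
\textbf{here} & $O(\nu k)$ & only by reaching the sink &
$k$ numbers, in advance
\end{tabular}
\caption{Randomized algorithms for LocalEC. All run in $O(\nu k^2)$ time.}
\label{tab:compare}
\end{table}

Several ingredients come from earlier work. Ending augmenting paths at random
explored edges is the idea of \cite{FoY19,NSY19b}, and sampling each edge only
when it is first read is the idea of \cite{FNS20}. Adding an artificial sink is
standard in local flow algorithms~\cite{OZ14,NSY19a}. Our counting step is a
relative of the folklore fact that no stopping rule helps in betting on the
color of the next card of a shuffled deck~\cite{Win04}. What we add is a single
schedule of false answers for the whole run, together with its analysis.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls the Ford--Fulkerson
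algorithm with its proof. Section~\ref{sec:localEC} proves the theorem. No
lemma from the papers above is used.

\section{Preliminaries}\label{sec:prelim}

Graphs are directed and may have loops and parallel edges. We write $d_G(X)$
for the number of edges of $G$ that leave a vertex set $X$, so
$d_G(X)=|E(X,V-X)|$. Volumes always refer to the input graph $G$.

A \emph{query} returns the next unread edge in the adjacency list of a given
vertex. We do not count the probe that finds a list exhausted, since there is
at most one per vertex encountered. As in \cite{FNS20}, the data kept for a
vertex can be accessed in constant time.

For distinct vertices $x,t$ and an integer $K\ge1$, let $\FF(x,t,K)$ be the
unit-capacity Ford--Fulkerson algorithm~\cite{FF62}, which repeats the
following step $K$ times and then returns $\bot$.
\begin{quote}
Run a depth-first search from $x$. As soon as it scans an edge into $t$, stop
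the search and reverse the edges of the $x$--$t$ path found. If this never
happens, return the set $S$ of vertices reached.
\end{quote}
The algorithm is deterministic. It queries an edge at the moment when a search
first scans it, and afterwards works with a stored copy. Thus no edge is
queried twice.

\begin{fact}\label{fact:ff}
Let $\FF(x,t,K)$ be run on a graph $H$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If it returns $S$, then $x\in S$, $t\notin S$, and $d_H(S)<K$.
\item If it returns $\bot$, then $d_H(X)\ge K$ whenever $x\in X$ and
$t\notin X$.
\end{enumerate}
\end{fact}
\begin{proof}
If $x\in X$ and $t\notin X$, an $x$--$t$ path leaves $X$ once more than it
enters $X$. So after $j$ reversals, exactly $d_H(X)-j$ edges leave $X$. In (a)
this number is zero for $X=S$ and some $j<K$. In (b) it is nonnegative for
$j=K$.
\end{proof}

\section{Local Edge Connectivity}\label{sec:localEC}

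We prove the general form of the theorem, in which the output cut may be larger
by a slack $\gamma$. It contains \cite[Theorem 3.1]{FNS20}, where both
occurrences of $10$ below are $130$.

\begin{theorem}\label{thm:gap}
Let $x$ be a vertex of an $m$-edge directed graph $G=(V,E)$, and let $k\ge1$,
$\nu$, and $\gamma\ge0$ be integers with
\begin{equation}\label{eq:pre}
\gamma\le k<\nu<m(\gamma+1)/(10k).
\end{equation}
Algorithm~\ref{alg:main} makes $O(\nu k/(\gamma+1))$ queries, takes
$O(\nu k^2/(\gamma+1))$ time, and returns either a set $S$ or $\bot$, with the
following guarantees.
\begin{itemize}[noitemsep]
\item A returned set satisfies $x\in S\subsetneq V$, $d_G(S)<k+\gamma$, and
$\vol(S)\le10\nu k/(\gamma+1)$.
\item If some set $L$ satisfies \eqref{eq:local}, then $\bot$ has probability
at most $1/4$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} is the case $\gamma=0$. The choice
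$\gamma=\lfloor\epsilon k\rfloor$ has $\gamma+1>\epsilon k$ and gives the
approximate version.

\begin{corollary}
Let $\epsilon\in(0,1]$, and assume \eqref{eq:pre} for
$\gamma=\lfloor\epsilon k\rfloor$. The guarantees of Theorem~\ref{thm:gap} then
hold with $O(\nu/\epsilon)$ queries, $O(\nu k/\epsilon)$ time, and
$d_G(S)<\lfloor(1+\epsilon)k\rfloor$.
\end{corollary}

\begin{algorithm}[H]
Let $K=k+\gamma$ and $M=\lfloor 10\nu k/(\gamma+1)\rfloor$, and let $t$ be a
new vertex.\;
Draw distinct $r_1,\dots,r_K\in\{1,\dots,M\}$ uniformly at random.\;
\Return{the output of $\FF(x,t,K)$}, answering its queries from $G$, except
that queries number $r_1,\dots,r_K$ get a \emph{false answer}: the edge $(u,v)$
is reported as $(u,t)$.\;
\caption{$\mathrm{LocalEC}(x,\nu,k,\gamma)$}\label{alg:main}
\end{algorithm}

\medskip
Let $H$ be the graph obtained from $G$ by adding $t$ and redirecting the
falsely reported edges to $t$. Every answer given is correct for $H$, so the
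execution is an ordinary run of $\FF(x,t,K)$ on $H$. By \eqref{eq:pre} we have
$\gamma+1\le\nu$, hence $K\le2k\le2\nu k/(\gamma+1)$, and therefore
\begin{equation}\label{eq:M}
M<m\qquad\text{and}\qquad
M-K+1>\frac{8\nu k}{\gamma+1}\ge\frac{4\nu K}{\gamma+1}.
\end{equation}
Theorem~\ref{thm:gap} follows from the next three lemmas, which treat the cost,
the returned set, and the error probability.

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg:main} makes at most $M$ queries and takes $O(KM)$ time.
\end{lemma}
\begin{proof}
Each false answer ends a search and causes a reversal, and $\FF$ stops after
$K$ reversals. So no query follows query number $\max_i r_i\le M$. Drawing the
$r_i$ by a shuffle takes $O(M)$ time. Each of the at most $K$ searches also
takes $O(M)$ time, even if it begins by rebuilding the adjacency lists of the
stored edges in their current directions.
\end{proof}

\begin{lemma}\label{lem:sound}
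If a set $S$ is returned, then $x\in S\subsetneq V$, $d_G(S)<K$, and
$\vol(S)\le M$.
\end{lemma}
\begin{proof}
Fact~\ref{fact:ff}(a) gives $x\in S\subseteq V$ and $d_H(S)<K$. An edge that
leaves $S$ still does so when redirected to $t$, so $d_G(S)\le d_H(S)$. When
the last search ends, every edge of $G$ with tail in $S$ has been queried.
Hence $\vol(S)\le M<m$, which also shows that $S\ne V$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $L$ satisfies \eqref{eq:local}, then $\bot$ is returned with probability at
most $1/4$.
\end{lemma}
\begin{proof}
Call $i\in\{1,\dots,K\}$ \emph{bad} if query number $r_i$ is made and its edge
has its tail in $L$. Let $Z$ be the number of bad indices. If $\bot$ is
returned, then by Fact~\ref{fact:ff}(b),
\[
k+\gamma\le d_H(L)\le d_G(L)+Z\le k-1+Z,
\]
and so $Z\ge\gamma+1$.

Fix $i$ and all $r_j$ with $j\ne i$. This leaves $M-K+1$ equally likely values
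for $r_i$. Let $e_1,e_2,\dots$ be the edges of $G$ that $\FF(x,t,K)$ queries
when only the $K-1$ fixed queries get false answers. These edges are distinct
and do not depend on $r_i$. The actual run agrees with this run until query
number $r_i$ is answered. Thus $i$ is bad only if $e_{r_i}$ exists and has its
tail in $L$, which holds for at most $\vol(L)\le\nu$ values of $r_i$. Summing
over $i$ and using Markov's inequality and \eqref{eq:M}, we get
\[
\Pr[Z\ge\gamma+1]\le\frac{\Exp[Z]}{\gamma+1}
\le\frac{K\nu}{(\gamma+1)(M-K+1)}<\frac14.\qedhere
\]
\end{proof}

\paragraph{Remark.}
Given only the past, a query can be very likely to get a false answer; query
number $M$, if it is made, gets one for certain. The last proof avoids this
issue by conditioning on all the other positions, the later ones included. This
is why the false answers can be scheduled in advance, so that the query bound
holds in every run.

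\end{document}
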